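\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,fullpage}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Map}{Map}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{facts}[prop]{Facts}
\newtheorem{defn}[prop]{Definition}
\newtheorem*{problem}{Hurewicz Fibration Problem}
\newtheorem{claim}{Claim}

\begin{document}

\title[Completely Regular Maps which are not Fibrations]{Completely Regular Maps with Manifold Fibers Need Not be Hurewicz Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A completely regular map whose fiber is a compact manifold is locally trivial
when its base has finite dimension. The Hurewicz Fibration Problem asks whether,
over an arbitrary base, such a map at least has the homotopy lifting property.
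We show that it need not. Every compact manifold of dimension at least four, and
every compact Hilbert cube manifold, is the fiber of a completely regular map onto
the Hilbert cube which is not a Hurewicz fibration. The main step is a theorem
about families of functions on the $4$-cube.
\end{abstract}

\subjclass[2020]{55R65, 57N60, 54C55, 55Q15}
\maketitle

\section{Introduction}
\label{sec:intro}

A map $f:E\to B$ between compacta (compact metric spaces) is \textit{completely regular}
if nearby fibers can be matched by homeomorphisms which move points only slightly.
E.~Dyer and M.-E.~Hamstrom introduced this condition in \cite{DH} as a way of recognizing bundles.
Their theorem, together with the local contractibility of homeomorphism groups of manifolds
(\cite{Ce}, \cite{EK}), shows that a completely regular map whose fiber is a compact manifold is
locally trivial when $B$ is finite dimensional. Over any base, such a map is therefore a Serre fibration.
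S.~Ferry proved in \cite{Fe} that, over a finite dimensional base, a completely regular map with
compact ANR fibers is a Hurewicz fibration.

Much less is known when $B$ is infinite dimensional. D.~Repov\v{s}, P.~Semenov and E.~Shchepin
obtained local triviality when the fiber is a one-dimensional polyhedron (\cite{RSS}).
On the other hand, H.~Toru\'nczyk and J.~West found Hurewicz fibrations with Hilbert cube fibers
which are not locally trivial (\cite{TW}). Neither result decides the following question.

\begin{problem}
Is every completely regular map whose fiber is a compact manifold a Hurewicz fibration?
\end{problem}

We take the name from A.~Dranishnikov \cite{Dr}. He showed that positive solutions of this problem and of
his Essential Lens Sequence Problem would imply the weak Hilbert--Smith conjecture for closed aspherical manifolds.
(A proof of the Hilbert--Smith conjecture has since been announced in \cite{OA}.)
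To our knowledge the problem has remained open. We answer it in the negative.

\begin{theorem}
\label{thm:main}
Let $M$ be a compact manifold of dimension at least $4$, with or without boundary, or a compact
Hilbert cube manifold. There is a completely regular map $f:E\to B$ between compacta, with all fibers
homeomorphic to $M$, which is not a Hurewicz fibration.
The base may be taken to be the Hilbert cube. It may also be taken to be a countable dimensional
absolute retract, with $f$ a trivial bundle over the complement of one point.
\end{theorem}

In particular, a completely regular map with fiber $S^4$ need not be locally trivial, and in the
theorems of Dyer--Hamstrom and Ferry ``finite dimensional'' cannot be weakened to ``countable dimensional''.

One step of our approach resembles C.~Mooney's proof that joins of shape equivalent compacta are cell-like
equivalent (\cite{Mo}). He multiplies a complement in the Hilbert cube, which records only a shape, by a
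punctured compactum $Z-z_0$, and compares compactifications of this product by collapsing cones.
We also compactify a product with a punctured compactum, namely $M\times(B-z_0)$, where $B$ is a union of cones.
The missing fiber is attached by maps which are almost cell-like. Both properties in Theorem \ref{thm:main}
then turn into shape-theoretic conditions on nested open sets. Complete regularity asks that the
nest be trivial for each value of a parameter, while homotopy lifting asks that it be trivial for all values at once.
The next theorem separates these conditions. Here $C=[-1,1]^4$, and $t:\R^4\to\R$ is the last coordinate.

\begin{theorem}
\label{thm:family}
Let $L\ge 8$ be an integer. There are a torus $T$, an open subset $N$ of $C$, a continuous family of functions
$r_b:C\to[-1,1]$ for $b\in T$, and a map $\Phi:T\times S^2\to N$, with the following properties.
\begin{enumerate}
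\item[(a)] Each $r_b$ agrees with $t$ on $\partial C$, and for each $b$ there is a homeomorphism $h$ of $C$,
fixed on $\partial C$, with $|r_b-t\circ h|\le 1/L$.
\item[(b)] For each $b$, we have $r_b\le -1/4$ on $\Phi(b\times S^2)$, and $\{r_b<0\}\subset N$.
\item[(c)] $\Phi$ is not homotopic in $N$ to a map which factors through the projection $T\times S^2\to T$.
\end{enumerate}
\end{theorem}

The proof slices a Whitehead product, which is a map on the join $S^1\ast S^1$, into a circle of
inessential $2$-spheres. We iterate this along a binary tree, as commutators are iterated in
Alexander's horned sphere \cite{Al}. To realize the circle by embeddings in dimension four, we spin an arc around a
$2$-sphere, a move familiar from the barbell diffeomorphisms of R.~Budney and D.~Gabai (\cite{BG}).
No theorem from \cite{Mo} or \cite{BG} is needed.

\section{Regular Maps and Loops of Spheres}
\label{sec:prelim}

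\subsection{Complete Regularity}

\begin{defn}
A surjective map $f:E\to B$ between compacta is \textit{completely regular} if for every $z\in B$ and $\epsilon>0$
there is a neighborhood $U$ of $z$ such that, for each $z'\in U$, some homeomorphism
$f^{-1}(z')\to f^{-1}(z)$ moves no point more than $\epsilon$.
\end{defn}

This does not depend on the metrics. It holds at each point over which $f$ is locally trivial,
and it is preserved by pulling back along maps of compacta.

\subsection{Hurewicz Fibrations}
Write $I=[0,1]$. The map $f$ is a \textit{Hurewicz fibration} if, for every space $P$, every lift of the initial
map of a homotopy $P\times I\to B$ extends to a lift of the homotopy.
Locally trivial maps between compacta are Hurewicz fibrations. In our examples the lifting property already fails for a compactum $P$.

\subsection{Loops of Spheres}
Let $Y$ be a simply connected pointed space with the homotopy type of a CW complex.
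The adjoint of a pointed map $\alpha:S^2\to Y$ is written $\hat\alpha:S^1\to\Omega Y$, where $S^1=\R/\Z$.
For loops $x$ and $y$ we put $\langle x,y\rangle=xyx^{-1}y^{-1}$.
We use the following standard facts; see \cite[Ch VII and X]{Wh}.

\begin{facts}
\label{facts}
\hspace{0cm}
\begin{enumerate}
\item The Whitehead product $[\alpha,\beta]$ of maps $\alpha,\beta:(D^2,\partial D^2)\to(Y,\ast)$ is represented by the map
$\partial(D^2\times D^2)\to Y$ which is $\alpha$ on the first factor of $D^2\times\partial D^2$ and $\beta$ on the second factor of
$\partial D^2\times D^2$.
\item Let $\Delta$ be a $3$-ball, and let $F_s:\partial\Delta\to Y$, $s\in I$, be a loop of pointed maps such that $F_0=F_1$
extends over $\Delta$. Using the same extension at both ends gives a map $\partial(I\times\Delta)\to Y$.
If this map represents $\pm[\alpha,\beta]$, then the map $(s,u)\mapsto\hat F_s(u)$ from $S^1\times S^1$ to $\Omega Y$ is homotopic to
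\[
	(s,u)\mapsto\bigl\langle\hat\alpha(u),\hat\beta(\pm s)\bigr\rangle
\]
for one choice of sign.
\item Suppose $\alpha_1,\dots,\alpha_m$ define a homotopy equivalence from a wedge of $m$ two-spheres to $Y$.
Then any map $(S^1)^m\to\Omega Y$ given by an iterated commutator of $\hat\alpha_1(x_1),\dots,\hat\alpha_m(x_m)$, each used
exactly once, is essential.
\end{enumerate}
\end{facts}

For (2), the extension moves $F$ to a loop based at the constant map. The class of that loop in
$\pi_1(\Omega^2Y)=\pi_3(Y)$ is $\pm[\alpha,\beta]$, and Whitehead products are adjoint, up to sign, to Samelson products.
For (3), the map factors up to homotopy through the top cell of the torus as an iterated Samelson product.
It therefore sends the fundamental class to the corresponding iterated commutator in $H_*(\Omega Y;\Z/2)$.
By the Bott--Samelson theorem this ring is the tensor algebra on the classes of the $\hat\alpha_j$.
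The commutator is nonzero, since the monomial with its letters in the written order has coefficient $1$.

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:family}}
\label{sec:proofs}

Fix $L\ge8$ and put $t_i=-\frac12+\frac iL$ for $0\le i\le L+1$. Let $V_i$ be the set of binary words of length $i$, so that
$V_0=\{\emptyset\}$ and each $v\in V_i$ has two children $v0,v1\in V_{i+1}$. The basepoint of $C$ is $(0,0,0,-1)$.
Theorem \ref{thm:family} will be deduced from the following proposition.

\begin{prop}
\label{prop:nest}
There are open sets $N_0,\dots,N_L\subset C$, pointed maps $\iota_v:S^2\to N_i$ for $v\in V_i$ and $i\le L$, and
isotopies $g^v_s$ of $C$, $s\in I$, for $v\in V_i$ and $i<L$, with the following properties.
\begin{enumerate}
\item[(i)] $\{t\le t_i\}\subset N_i\subset\{t<t_{i+1}\}$, and the maps $\iota_v$ with $v\in V_i$ define a homotopy equivalence from a
wedge of $2$-spheres to $N_i$.
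\item[(ii)] For $v\in V_i$, we have $g^v_0=\id$, and $g^v_1$ is the identity on $N_i$. The isotopy $g^v$ is supported in a compact set
\[
	K_v\subset N_{i+1}\cap\{t>t_i\}\cap\Int C.
\]
For $v'\ne v$ in $V_i$, the set $K_v$ misses both $K_{v'}$ and the image of $\iota_{v'}$.
\item[(iii)] For $v\in V_i$, the map $(s,u)\mapsto g^v_s\circ\hat\iota_v(u)$ from $S^1\times S^1$ to $\Omega N_{i+1}$ is homotopic to
$(s,u)\mapsto\langle\hat\iota_{v0}(u),\hat\iota_{v1}(\pm s)\rangle$ for one choice of sign.
\end{enumerate}
\end{prop}

\begin{proof}
We first describe one isotopy in a model, and then insert copies of the model into $C$.

\medskip
\textit{The model.}
Let $e=(1,0,0)\in\R^3$, and let $S_+$ and $S_-$ be the unit spheres centered at $e$ and $-e$. They meet at the origin. Put
\[
	W=\bigl\{x\in\R^3 : |x|\le3,\ |x-e|\ge\tfrac12,\ |x+e|\ge\tfrac12\bigr\},\qquad X=W\times[-1,2].
\]
The manifold $W$ is a boundary connected sum of two copies of $S^2\times I$. So $X$, with corners rounded, is a boundary connected sum of two copies of
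$S^2\times D^2$, and $S_\pm\times 0$ are homotopic to the two core spheres.

Choose a smooth map $\beta:I^2\to S_+$ which equals $0$ near $\partial I^2$ and has degree one on $I^2/\partial I^2$.
Extend it by $0$ to $I\times\R$. Let $\theta:\R^3\to I$ be smooth, with $\theta(x)=1$ for $|x|\le\frac15$ and $\theta(x)=0$ for $|x|\ge\frac3{10}$.
For fixed $y$, let $\mu_{s,y}$ be the flow, from time $0$ to time $s$, of the time-dependent vector field
\[
	x\mapsto\theta\bigl(x-\beta(s,y)\bigr)\,\frac{\partial\beta}{\partial s}(s,y).
\]
Define $g_s(x,y)=(\mu_{s,y}(x),y)$. This isotopy is supported in a compact subset $K$ of $\Int W\times(0,1)$, and
\begin{equation}
\label{eq:translate}
	\mu_{s,y}(x)=x+\beta(s,y)\qquad\text{whenever }|x|\le\tfrac15 .
\end{equation}

Let $D=\{x\in S_-:|x|\ge\frac1{10}\}$, which is a $2$-disk. Put $\Delta=D\times[0,1]$ and $\Sigma=\partial\Delta$.
The faces $D\times\{0,1\}$ miss $K$, and by (\ref{eq:translate}) the map $g_1$ is the identity near $\partial D\times[0,1]$.
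Thus $g_1$ is the identity near $\Sigma$, and $g_s|\Sigma$ is a loop of embeddings.
The arc $\{-2e\}\times[-1,0]$ joins $\partial X$ to $\Sigma$. It misses $K$, and meets $\Delta$ only at its endpoint.

\begin{claim}
\label{claim:product}
The map $\partial(I\times\Delta)\to X$ given by $g_s$ on $s\times\Sigma$, and by the inclusion of $\Delta$ at both ends,
represents the Whitehead product of $S_-$ and $S_+$, up to sign.
\end{claim}

Project to $W$, and write $I\times\Delta=D\times I^2$. On $D\times\partial I^2$ the map is $(x,s,y)\mapsto x$, and $\beta$ vanishes there.
On $\partial D\times I^2$ it is given by (\ref{eq:translate}). So on the whole boundary it is
\[
	(x,s,y)\mapsto x+\beta(s,y).
\]
Let $j_\tau:D\to S_-$ be a homotopy from the inclusion to a map with $j_1(\partial D)=0$, obtained by closing up the missing cap,
so that $|j_\tau|\le\frac1{10}$ on $\partial D$. For $(x,s,y)\in\partial(D\times I^2)$, the point $j_\tau(x)+\beta(s,y)$ lies on $S_-$ or within $\frac1{10}$ of $S_+$.
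Hence it lies in $W$. At $\tau=1$ we obtain the map in Fact \ref{facts}(1), which proves the claim.

The corners of $\Delta$ lie outside $K$. We round them, so that $\Delta$ is a smooth ball and $\Sigma$ is a smooth sphere.

\medskip
\textit{The induction.}
Let $\Lambda_i=\{t_i<t<t_{i+1}\}\cap\Int C$. By downward induction on $i$ we construct disjoint sets $\Sigma_v\cup\ell_v$ for $v\in V_i$.
Here $\Sigma_v$ is a smooth $2$-sphere in $\Lambda_i$, and $\ell_v$ is a smooth arc running through $\Lambda_i$ from $\Sigma_v$ to a point of
$\{t=t_i\}\cap\Int C$. We put
\[
	Z_i=\{t\le t_i\}\cup\bigcup_{v\in V_i}(\Sigma_v\cup\ell_v),
\]
and take $N_i$ to be an open regular neighborhood of $Z_i$ in $C$ which lies in $\{t<t_{i+1}\}$.
The map $\iota_v$ is the sphere $\Sigma_v$, joined to the basepoint by $\ell_v$ and a path in $\{t\le t_i\}$.
Any such choices satisfy (i). For $i=L$ we use small round spheres.

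Suppose that $Z_{i+1}$ and $N_{i+1}$ have been chosen. Let $O$ be the component of
$N_{i+1}\cap\{t>t_i\}\cap\Int C$ containing $\Lambda_i$. It contains the spheres of $Z_{i+1}$.
For each $v\in V_i$, join $\Sigma_{v0}$ to $\Sigma_{v1}$ by an arc in $O$. By general position, the resulting dumbbells may be taken
embedded and pairwise disjoint. A smooth $2$-sphere in $\R^4$ has trivial normal bundle. So the dumbbells have disjoint regular neighborhoods
$X_v\subset O$, each a copy of $X$, in which $S_-$ and $S_+$ are homotopic to $\Sigma_{v0}$ and $\Sigma_{v1}$, up to orientation.
Let $\Delta_v$, $\Sigma_v$, $K_v$ and $g^v_s$ be the copies of $\Delta$, $\Sigma$, $K$ and $g_s$ in $X_v$. We extend $g^v_s$ by the identity.

Since the $X_v$ are regular neighborhoods of $2$-complexes, their complement in the $4$-manifold $O$ is connected.
We may therefore continue the copies of $\{-2e\}\times[-1,0]$ through this complement to disjoint arcs $\ell_v$ ending on $\{t=t_i\}\cap\Int C$.
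Each $\Delta_v\cup\ell_v$ is a ball with an arc attached. Shrinking each ball and pulling it along its arc, we obtain an isotopy, with compact support in $O$,
which carries these sets, apart from the feet of the arcs, into $\Lambda_i$.
Replace the $X_v$, their contents, and the arcs by their images, conjugating $g^v_s$ accordingly. This does not change the classes of $S_\pm$ in $\pi_2(N_{i+1})$.

We now have the set $Z_i$, and each $g^v_1$ is the identity near it. Choose $N_i$ so small that each $g^v_1$ is the identity on $N_i$.
Then (ii) holds. Since $N_{i+1}$ is simply connected, (iii) follows from Claim \ref{claim:product} and Fact \ref{facts}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:family}]
Let $V=V_0\cup\dots\cup V_{L-1}$, $T=(\R/\Z)^V$, and $N=N_L$. For $s=(s_v)\in I^V$, put
\[
	g_i(s)=\prod_{v\in V_i}g^v_{s_v},\qquad h_s=g_{L-1}(s)\circ\dots\circ g_0(s).
\]
The factors of $g_i(s)$ commute because their supports are disjoint. By (i) the sets $N_i$ increase.
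So $h_s$ is a homeomorphism of $C$ which fixes $\partial C$ and preserves $N$.

Suppose that $s$ and $s'$ differ only in one coordinate $v\in V_i$, with $s_v=0$ and $s'_v=1$.
For $j<i$ the map $g_j(s)$ is supported in $N_i$, where $g^v_1$ is the identity, so these two maps commute. Therefore
\begin{equation}
\label{eq:period}
	h_{s'}=h_s\circ g^v_1 .
\end{equation}

Let $J_i$ be the union of the supports of the maps $g^v_1$ with $v\in V_i$. It is a compact subset of $(N_{i+1}-N_i)\cap\Int C$.
Thus the $J_i$ are pairwise disjoint, and $|t-t_{i+1}|\le1/L$ on $J_i$. By the Tietze theorem there is a continuous function $r:C\to[-1,1]$ with
\[
	r=t\ \text{ on }\partial C,\qquad r=t_{i+1}\ \text{ on }J_i,\qquad |r-t|\le 1/L .
\]
Since $r$ is constant on the support of each $g^v_1$, we have $r\circ g^v_1=r$. Also, each $g^v_1$ is the identity on $N_0$.
By (\ref{eq:period}), the maps
\[
	r_b=r\circ h_s^{-1},\qquad \Phi(b,\cdot)=h_s\circ\iota_\emptyset
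\]
depend only on the image $b$ of $s$ in $T$. They are continuous in $b$.

Property (a) holds with $h=h_s^{-1}$. For (b), note that
\[
	r_b\circ\Phi(b,\cdot)=r\circ\iota_\emptyset\le t_1+1/L\le-1/4 .
\]
Moreover $\{r<0\}\subset\{t<1/L\}\subset N$, and $h_s$ preserves $N$, so $\{r_b<0\}\subset N$.

It remains to prove (c). By (ii), the restriction of $g_i(s)$ to $N_i$ is a pointed map $N_i\to N_{i+1}$ which depends only on $b$.
Let $G_i(b):N_i\to N$ be the composite of these restrictions for $i,\dots,L-1$, with $G_L(b)=\id$. For $v\in V_i$ define
\[
	\phi_v:T\times S^1\to\Omega N,\qquad \phi_v(b,u)=G_i(b)\circ\hat\iota_v(u).
\]
Then $\phi_\emptyset$ is the adjoint of $\Phi$, and $\phi_v(b,u)=\hat\iota_v(u)$ for $v\in V_L$. For $i<L$, property (ii) gives
$\phi_v(b,u)=G_{i+1}(b)\circ g^v_{s_v}\circ\hat\iota_v(u)$. By (iii), $\phi_v$ is therefore homotopic to
\[
	(b,u)\mapsto\bigl\langle\phi_{v0}(b,u),\ \phi_{v1}(b,\pm b_v)\bigr\rangle .
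\]
By induction, $\phi_\emptyset$ is homotopic to an iterated commutator of the $2^L$ loops $\hat\iota_v$ with $v\in V_L$, each used once.
The loop indexed by $0\cdots0$ is evaluated at $u$, and the loop indexed by $v10\cdots0$ is evaluated at $\pm b_v$.
So each coordinate of $T\times S^1$ is also used exactly once, and $\phi_\emptyset$ is essential by Fact \ref{facts}(3).

Suppose $\Phi$ were homotopic to a map factoring through $T$. Since $\Phi$ is constant on $T\times\ast$, it would be inessential.
The evaluation fibration $\Map(S^2,N)\to N$ has a section, so the map $T\to\Omega^2N$ into its fiber determined by $\Phi$ would be inessential too.
Then $\phi_\emptyset$ would be inessential, a contradiction.
\end{proof}

We now assemble these families, for all $L$, into one map.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $T_L$ for the torus given by Theorem \ref{thm:family}. Let $B$ be the one-point compactification of
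\[
	\coprod_{L\ge8}T_L\times(0,1/L],
\]
with point at infinity $z_0$. Let $w:B\to I$ be the second coordinate, with $w(z_0)=0$. The sets $\{w<\delta\}$ form a neighborhood basis at $z_0$.
Thus $B$ is a null sequence of cones with common vertex $z_0$, and it is countable dimensional.

\medskip
\textit{The attaching maps.}
The space $M$ contains an open set $\R^4\times A$, where $A$ is a Euclidean space or the product of one with the Hilbert cube $\prod[-1,1]$.
We write its points as $(p,a)$, with $p=(x,t)\in\R^3\times\R$. Give $A$ a proper metric and $\R^4$ the maximum norm.
Choose a compactly supported function $\chi:A\to I$ which equals $1$ on a convex open neighborhood $A'$ of $0$. Put
\[
	\psi(p,a)=\min\bigl\{1,\ \dist(p,C)+\dist(a,\supp\chi)\bigr\},\qquad \pi(x,t,a)=\bigl(\psi(x,t,a)\,x,\ t,\ a\bigr).
\]
The map $\pi$ is the identity off a compact set, so it extends to $M$. On $C\times\supp\chi$ it is $(x,t,a)\mapsto(0,t,a)$.
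The function $\psi$ is nondecreasing along rays in the variable $x$. Replacing $\psi$ by $\max\{\psi,\eta\}$, for small $\eta>0$, therefore gives a homeomorphism.
Hence $\pi$ is a uniform limit of homeomorphisms of $M$.

Next we use the Alexander trick. For $b\in T_L$, let $h$ be as in Theorem \ref{thm:family}(a). For $0<\sigma\le1$ and $p\in\sigma C$, put
\[
	r_b^\sigma(p)=\sigma\, r_b(p/\sigma),\qquad h^\sigma(p)=\sigma\, h(p/\sigma).
\]
On the rest of $C$, and on all of $C$ when $\sigma=0$, put $r_b^\sigma=t$ and $h^\sigma=\id$.
Then $r_b^\sigma(p)$ is continuous in $(b,\sigma,p)$, the maps $h^\sigma$ form an isotopy fixed on $\partial C$, and
$|r_b^\sigma-t\circ h^\sigma|\le\sigma/L$.

For $z=(b,w)\in T_L\times(0,1/L]$, define $c_z:M\to M$ by
\[
	c_z(p,a)=\bigl(0,\ r_b^{Lw\chi(a)}(p),\ a\bigr)\qquad\text{on }C\times\supp\chi,
\]
and by $c_z=\pi$ elsewhere. The two formulas agree on the frontier of $C\times\supp\chi$, so $c_z(m)$ is continuous on $(B-z_0)\times M$.

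Let $H$ be the homeomorphism of $M$ given by $H(p,a)=(h^{Lw\chi(a)}(p),a)$ on $C\times A$, and by the identity elsewhere.
The maps $c_z$ and $\pi\circ H$ agree off the compact set $C\times\supp\chi$. On this set they differ only in the coordinate $t$, and by at most $w(z)$.
Since $\pi$ is a limit of homeomorphisms, we conclude:
\begin{equation}
\label{eq:near}
	\text{the distance from $c_z$ to the set of homeomorphisms of $M$ tends to $0$ as $z\to z_0$.}
\end{equation}

\medskip
\textit{The map $f$.}
Embed $M$ in the Hilbert space $\ell^2$, and let $E$ be the subspace
\[
	\bigl\{(z,\,c_z(m),\,w(z)m) : z\ne z_0,\ m\in M\bigr\}\ \cup\ \bigl(\{z_0\}\times M\times\{0\}\bigr)
\]
of $B\times M\times\ell^2$. It is compact. Let $f:E\to B$ and $q:E\to M$ be the first two projections.
The parameters $(z,m)$ identify $f^{-1}(B-z_0)$ with $(B-z_0)\times M$, and in these coordinates $q(z,m)=c_z(m)$.
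The remaining fiber $f^{-1}(z_0)$ is identified with $M$ by $q$.

So $f$ is a trivial bundle over $B-z_0$. For $z$ near $z_0$, use (\ref{eq:near}) to choose a homeomorphism $k_z$ of $M$ close to $c_z$. Then
\[
	(z,\,c_z(m),\,w(z)m)\mapsto(z_0,\,k_z(m),\,0)
\]
is a homeomorphism $f^{-1}(z)\to f^{-1}(z_0)$ whose displacement tends to $0$ as $z\to z_0$. Thus $f$ is completely regular.

\begin{claim}
The map $f$ does not have the homotopy lifting property for compacta.
\end{claim}

Suppose that it does. We begin with Hurewicz's device for making lifts stationary (\cite{Hu}).
Call each arc $(\{b\}\times(0,1/L])\cup\{z_0\}$ a \textit{segment}. Let $P$ be the compactum of pairs $(\xi,z)\in E\times B$ such that $f(\xi)$ and $z$ lie on a common segment.
Move $f(\xi)$ along this segment toward $z$, with $w$ changing at unit speed, and stop on arrival. This is a homotopy $P\times I\to B$.
Lift it, starting from $(\xi,z)\mapsto\xi$, and evaluate the lift at the arrival time $|w(f(\xi))-w(z)|$. We obtain a map $\lambda:P\to E$ with
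\[
	f(\lambda(\xi,z))=z,\qquad \lambda(\xi,f(\xi))=\xi .
\]

Consider the convex open set $U=\R^3\times(-\infty,0)\times A'\subset M$ and the arc
\[
	\gamma=\{0\}\times[-1,-\tfrac14]\times\{0\}\subset U.
\]
Choose a convex open neighborhood $U'$ of $\gamma$ with compact closure in $U$. Choose $\eta>0$ so that, in the metric of $M$,
the $\eta$-neighborhood of $\gamma$ lies in $U'$ and the $2\eta$-neighborhood of $U'$ lies in $U$.
The continuous function $\dist(q\lambda(\xi,z),q(\xi))$ on $P$ vanishes where $f(\xi)=z=z_0$. By compactness, there is an $L\ge8$ such that
\begin{equation}
\label{eq:small}
	\dist\bigl(q\lambda(\xi,z),\,q(\xi)\bigr)<\eta\qquad\text{whenever } w(f(\xi))\le1/L\text{ and }w(z)\le1/L.
\end{equation}

Take $N$ and $\Phi$ from Theorem \ref{thm:family} for this $L$. For $b\in T_L$ and $\tau\in I$, let $z_b=(b,1/L)$ and $z_{b,\tau}=(b,(1-\tau)/L)$,
so that $z_{b,1}=z_0$. Let $\Psi(b,u)$ be the point $(\Phi(b,u),0)\in C\times A$, regarded as a point of the fiber $f^{-1}(z_b)=M$.
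By Theorem \ref{thm:family}(b), we have $q\Psi(b,u)\in\gamma$.

We deform $\Psi$ in two steps. The first is the homotopy
\[
	\lambda\bigl(\lambda(\Psi(b,u),z_{b,\tau}),\,z_b\bigr).
\]
It begins at $\Psi$ and ends at $\lambda(\Psi'(b,u),z_b)$, where $\Psi'(b,u)=\lambda(\Psi(b,u),z_0)$.
By (\ref{eq:small}), $\Psi'$ takes its values in the convex set $U'\subset M=f^{-1}(z_0)$.
For the second step, contract $\Psi'$ linearly in $U'$ to a point, and apply $\lambda(\cdot,z_b)$.
Both steps stay in the fiber over $z_b$, and by (\ref{eq:small}) they stay in $q^{-1}(U)$. Together they give a homotopy
\[
	\Psi_\tau:T_L\times S^2\to M,\qquad c_{z_b}\bigl(\Psi_\tau(b,u)\bigr)\in U,
\]
from $(\Phi,0)$ to a map which does not depend on $u$.

Let $(p,a)\mapsto\bar p$ be the map $\R^4\times A\to C$ which truncates each coordinate of $p$ to $[-1,1]$.
We check that it sends each $c_{z_b}^{-1}(U)$ into $N$. This preimage lies in $\R^4\times A'$, because $c_{z_b}$ is the identity outside
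$\R^4\times A$ and preserves the coordinate $a$. Let $(p,a)$ be one of its points.
If $p\in C$, then $\chi(a)=1$ gives $c_{z_b}(p,a)=(0,r_b(p),a)$, so $r_b(\bar p)=r_b(p)<0$.
If $p\notin C$, then $c_{z_b}(p,a)=\pi(p,a)$, so $t(p)<0$. In that case $\bar p\in\partial C$, and $r_b(\bar p)=t(\bar p)<0$.
In both cases $\bar p\in N$, by Theorem \ref{thm:family}(b).

Truncating $\Psi_\tau$ thus gives a homotopy in $N$ from $\Phi$ to a map which factors through $T_L$.
This contradicts Theorem \ref{thm:family}(c), and proves the claim.

\begin{claim}
The compactum $B$ is an absolute retract.
\end{claim}

Let $F$ be a closed subset of a metric space $Y$, and let $\varphi:F\to B$ be a map. Extend $w\circ\varphi$ to a function $\omega:Y\to I$, and put $Y_+=\{\omega>0\}$.
Since $B-z_0$ is an ANR, $\varphi|F\cap Y_+$ extends to a map $\varphi':Y'\to B-z_0$ on an open set $Y'\subset Y_+$. After shrinking $Y'$, we may assume $w\circ\varphi'<2\omega$.
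Choose a function $Y_+\to I$ which equals $1$ on $F\cap Y_+$ and has support in $Y'$. On $Y'$, multiply the coordinate $w$ of $\varphi'$ by this function,
reading $w=0$ as $z_0$. Send the rest of $Y$ to $z_0$. The resulting extension of $\varphi$ is continuous on $Y_+$. Its coordinate $w$ is at most $2\omega$,
so it is continuous at the other points as well. This proves the claim.

Finally, embed $B$ in the Hilbert cube, and pull $f$ back along a retraction of the cube onto $B$.
The pullback is completely regular, with fiber $M$. Its restriction over $B$ is $f$, so it is not a Hurewicz fibration.
\end{proof}

The fourth dimension is used to connect the embeddings in the model to one another by an isotopy.
In dimension three the analogous family is parametrized by a $0$-sphere, which is not connected.
We do not settle the problem for fibers of dimension two or three.

\end{document}
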